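\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\W{\mathcal{W}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\title[Dispersive estimates for finite rank perturbations]{A short proof of dispersive estimates for finite rank perturbations of the Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Hamiltonian
$$
H=-\Delta+\sum_{j=1}^N\langle\cdot\,,\varphi_j\rangle\varphi_j\quad\text{in }\R^d,\ d\ge1.
$$
Cheng, Huang and Zheng proved that $\|e^{-itH}\|_{L^1-L^\infty}\le Ct^{-d/2}$ when the $\varphi_j$ decay, are mildly smooth, and obey a spectral condition. We give a short proof of their theorem, under the same hypotheses and including the explicit constants of the rank one case.

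The factors of the Aronszajn--Krein formula are placed in one algebra of oscillating symbols, whose elements satisfy a single stationary phase bound. Zero energy is handled by positivity and a matrix identity, with no expansion of the perturbed resolvent. One argument covers every dimension and every rank.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Background and motivation}
Let $H_0=-\Delta$ in $\R^d$. The explicit kernel of the free group gives
\begin{equation}\label{free}
\|e^{-itH_0}\|_{L^1-L^\infty}\le Ct^{-\frac d2},\qquad t>0.
\end{equation}
Much is known about the persistence of \eqref{free} for $-\Delta+V$. We mention the work of Journ\'e, Soffer and Sogge \cite{JSS}, Yajima \cite{Ya} and Rodnianski and Schlag \cite{RS}, the low dimensional results \cite{GS,Sch}, and the result of Erdo\u{g}an and Green \cite{EG} with optimal smoothness in dimensions five and seven. For finite rank perturbations
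\begin{equation}\label{H}
H=H_0+\sum_{j=1}^N\langle\cdot\,,\varphi_j\rangle\varphi_j,
\end{equation}
Nier and Soffer \cite{NS} obtained $L^p-L^{p'}$ decay for $1<p\le2$ and $d\ge3$. Cheng, Huang and Zheng \cite{CHZ} reached $p=1$ in all dimensions. The $L^p$ bounds for wave operators of Cheng, Huang, Soffer and Wu \cite{CHSW} give another route in some cases. However, they assume more decay, and more smoothness when $d\ge2$. They also fail on $L^1$ when $d\le2$ and some $\varphi_j$ has nonzero integral.

\textbf{Aim and Motivation.} The proof in \cite{CHZ} inserts the resolvent kernels into Stone's formula and estimates the resulting integrals one by one. It separates $d=1$, $d=2$, $d=3$, higher odd and higher even dimensions. For $d\le2$ it divides further according to whether $\int\varphi=0$, and for $N>1$ it returns to zero energy with the inversion scheme of Jensen and Nenciu \cite{JN}. Our aim is a proof without these branches. From the literature we use only classical facts: Stone's formula, the expansions of Bessel functions, and van der Corput's lemma.

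\subsection{Dispersive estimates for rank one perturbations}
We begin with
$$
H_\alpha=H_0+\alpha\langle\cdot\,,\varphi\rangle\varphi,\qquad\alpha>0,\quad\|\varphi\|_{L^2}=1.
$$
Put $R_0(z)=(H_0-z)^{-1}$, $R_0^\pm(\lambda^2)=R_0(\lambda^2\pm i0)$ and $F^\pm(\lambda^2)=\langle R_0^\pm(\lambda^2)\varphi,\varphi\rangle$. We fix $\delta>d+\frac32$ once and for all, and we allow every constant to depend on $d$ and $\delta$. Let $\beta_0=0$ if $d\le3$, and $\beta_0=[\frac{d-3}4]+1$ if $d>3$.

\textbf{Condition $H_\alpha$.}

(i) (decay and smoothness) If $d>3$, then $\varphi\in C^{\beta_0}(\R^d)$. In every dimension,
\begin{equation}\label{decay}
|\partial^\beta\varphi(x)|\le M\langle x\rangle^{-\delta},\qquad|\beta|\le\beta_0.
\end{equation}

(ii) (spectral assumption) $|1+\alpha F^+(\lambda^2)|\ge c_0>0$ for all $\lambda>0$.

\begin{theorem}\label{thm1}
Let $d\ge1$ and assume Condition $H_\alpha$. Then the spectrum of $H_\alpha$ is purely absolutely continuous, and for $t>0$
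\begin{equation}\label{est1}
\|e^{-itH_\alpha}-e^{-itH_0}\|_{L^1-L^\infty}\le C(\varphi,c_0)\,(1+\alpha)^{[\frac d2]+2}\,t^{-\frac d2}.
\end{equation}
If $d\ge3$ or $\int\varphi=0$, then also
\begin{equation}\label{est2}
\|e^{-itH_\alpha}-e^{-itH_0}\|_{L^1-L^\infty}\le C(c_0)\,\alpha M^2(1+\alpha M^2)^{[\frac d2]+2}\,t^{-\frac d2}.
\end{equation}
\end{theorem}

We comment on the statement and on the method.
\begin{itemize}
\item[($\mathbf a_1$)] Theorem \ref{thm1} contains \cite[Theorem 1.1]{CHZ}. Indeed, $1=\|\varphi\|_{L^2}\le CM$. So for $0<\alpha<1$ the constant in \eqref{est2} is at most $C(c_0)\alpha M^{2([\frac d2]+3)}$, which gives the small coupling bound stated there. We do not need $\varphi$ to be real.

\item[($\mathbf a_2$)] The proof rests on an algebra $\W$ of superpositions of functions $e^{i\lambda r}\sigma(\lambda)$, where the symbol $\sigma$ decays in $r$ like a spherical wave. After division by a power of $\lambda$, each factor in the spectral density of $H_\alpha$ lies in $\W$. We estimate each factor once, multiply, and apply stationary phase at the end.

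\item[($\mathbf a_3$)] Several ingredients come from earlier work. As in \cite{CHZ}, we start from the formulas of Stone and Aronszajn--Krein and separate high from low energies. We trade derivatives of $\varphi$ for powers of $\lambda$, as in \cite{EG,CHZ}, although we do so through the Helmholtz equation. Subtracting the Green function at a radius close to $|x|$ is a device used in \cite{Sch,CHZ}. Wiener algebras are an established tool for dispersive estimates in dimensions one and three \cite{GS,EKMT,BG}, and $\W$ is a weighted relative of them with symbols as coefficients. The shape of its generators, and the dyadic proof of Lemma \ref{osc}, follow the treatment of spectral measures by Hassell and Zhang \cite{HZ}.
\end{itemize}

\subsection{Dispersive estimates for finite rank perturbations}
For \eqref{H}, let $F^\pm(\lambda^2)$ be the $N\times N$ matrix with entries $\langle R_0^\pm(\lambda^2)\varphi_j,\varphi_i\rangle$.

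\begin{theorem}\label{thm2}
Let $d\ge1$, and let $\varphi_1,\dots,\varphi_N$ be linearly independent functions satisfying \emph{(i)} of Condition $H_\alpha$. Suppose that $\det(I+F^+(\lambda^2))\ne0$ for all $\lambda>0$. Then the spectrum of $H$ is purely absolutely continuous, and
$$
\|e^{-itH}\|_{L^1-L^\infty}\le C(\varphi_1,\dots,\varphi_N)\,t^{-\frac d2},\qquad t>0.
$$
\end{theorem}

\begin{itemize}
\item[($\mathbf b_1$)] This contains \cite[Theorem 1.2]{CHZ}, where the $\varphi_j$ are orthonormal and the determinant is assumed to be bounded away from zero.

\item[($\mathbf b_2$)] For $d\le2$ the matrix $F^+$ may blow up at zero energy. Positivity of the perturbation rules out a threshold obstruction, as it does in \cite{CHZ}. Here we use it first, to bound $(I+F^+)^{-1}$ directly. The cancellation needed in the singular direction can then be read off from the equation defining the inverse; see \eqref{B}.

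\item[($\mathbf b_3$)] The paper \cite{CHZ} goes on to study the growth of the constant in $N$ for two special models, and some trace class perturbations. We do not revisit those applications.
\end{itemize}

\subsection{Notation}
Throughout, $\nu=\frac{d-1}2$ and $n=[\frac d2]+1$, so that
\begin{equation}\label{num}
n-\nu\in\{1,\tfrac32\},\qquad \nu-1\le2\beta_0,\qquad\beta_0\le\nu+1.
\end{equation}
We treat both theorems together by writing
$$
H=H_0+\alpha\Phi\Phi^*,\qquad\Phi=(\varphi_1,\dots,\varphi_N),\qquad m=\int_{\R^d}\Phi(x)\,dx.
$$
The row vector $\Phi$ is also regarded as the map $u\mapsto\sum u_j\varphi_j$ from $\C^N$ to $L^2$. As functions of $\lambda>0$, we set
$$
F^\pm=\Phi^*R_0^\pm(\lambda^2)\Phi,\qquad a_x^\pm=(R_0^\pm(\lambda^2)\Phi)(x),\qquad J=F^+-F^-,\qquad J_x=a_x^+-a_x^-.
$$
Note that $F^-=(F^+)^*$. Function spaces and their norms are applied to matrices entrywise.

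For a parameter $\lambda_0\in(0,1]$, put $\Omega_l=(0,\lambda_0)$ and $\Omega_h=(\lambda_0/4,\infty)$. We fix a smooth $\chi$ equal to $1$ on $[0,\frac13]$ and to $0$ on $[\frac12,\infty)$. Unless stated otherwise, the constants in $\lesssim$ depend only on $d,\delta,N,c_0,\lambda_0$.

Let $D=\lambda\frac d{d\lambda}$. For a positive function $w$, we write $\sigma\in S(w)$ if $\sigma$ is of class $C^n$ and
$$
|D^k\sigma|\lesssim w,\qquad0\le k\le n.
$$
Then $S(w_1)S(w_2)\subset S(w_1w_2)$. If $\sigma\in S(w)$ and $|\sigma|\gtrsim w$, then $1/\sigma\in S(1/w)$. Since $D$ commutes with dilations, $\sigma\in S(w)$ implies $\sigma(\lambda r)\in S(w(\lambda r))$ uniformly in $r>0$.

Section \ref{sec2} introduces the algebra and estimates the unperturbed quantities. Section \ref{sec3} proves both theorems. Appendix \ref{appA} contains the stationary phase argument, and Appendix \ref{appB} the proof of absolute continuity.

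\section{Oscillatory integrals, the resolvent and properties of $F^\pm$}\label{sec2}

\subsection{An algebra of oscillating symbols}
Let $\Omega\subset(0,\infty)$ be an open interval, and write $\lambda_*=\min\{\lambda,1\}$. A \emph{wave} on $\Omega$ is a function $e^{i\lambda r}\sigma(\lambda)$ with $r\in\R$, $\sigma\in C^n(\Omega)$ and
$$
|D^k\sigma(\lambda)|\le(1+\lambda_*|r|)^{-\nu},\qquad\lambda\in\Omega,\quad0\le k\le n.
$$
Let $\W(\Omega)$ consist of the functions $f=\int f_\theta\,d\mu(\theta)$, where $(f_\theta)$ is a measurable family of waves and $\mu$ is a finite positive measure. The norm $\|f\|_{\W(\Omega)}$ is the infimum of the total mass of $\mu$. Taking $r=0$ shows that $S(1)\subset\W$.

An integral of such superpositions is again a superposition, so norms may be estimated under the integral sign. All families to which we apply this are explicit and jointly measurable.

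\begin{lemma}\label{alg}
We have $\sup|f|\le\|f\|_\W=\|\bar f\|_\W$ and $\|fh\|_\W\le2^n\|f\|_\W\|h\|_\W$. If $\Omega$ is a half-line, then $\|f\|_{\W(\Omega)}\lesssim\|f\|_{H^n(\Omega)}$.
\end{lemma}
\begin{proof}
The first assertion is clear. By Leibniz's rule and the inequality
$$
1+\lambda_*|r+r'|\le(1+\lambda_*|r|)(1+\lambda_*|r'|),
$$
the product of two waves is $2^n$ times a wave. This gives the second assertion.

For the third, extend $f$ to $H^n(\R)$ and write $f=\int e^{i\lambda r}h(r)\,dr$. Each $(1+|r|)^{-\nu}e^{i\lambda r}$ is a wave. Moreover $\int(1+|r|)^\nu|h|\,dr\lesssim\|f\|_{H^n}$ by Cauchy--Schwarz, since $n>\nu+\frac12$.
\end{proof}

The next lemma is the only oscillatory integral estimate that we need. It is proved in Appendix \ref{appA}.

\begin{lemma}\label{osc}
Let $\eta\in S(\lambda^{d-1}(1+\lambda)^{-\nu})$ on $(0,\infty)$. Assume that its support in $(0,\infty)$ is bounded and contained in $\Omega$. Then
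$$
\Big|\int_0^\infty e^{-it\lambda^2}\eta(\lambda)f(\lambda)\,d\lambda\Big|\lesssim t^{-\frac d2}\|f\|_{\W(\Omega)},\qquad t>0,
$$
with a constant that depends only on $d$ and on the symbol bounds of $\eta$.
\end{lemma}

\subsection{The free resolvent}
The kernel of $R_0^+(\lambda^2)$ is $\Gamma(\lambda,|x-y|)$, where
$$
\Gamma(\lambda,r)=\lambda^{d-2}\gamma(\lambda r),\qquad\gamma(s)=\tfrac i4(2\pi s)^{1-\frac d2}H^{(1)}_{\frac d2-1}(s).
$$
The kernel of $R_0^-(\lambda^2)$ is its complex conjugate. The kernel of $(H_0+\lambda^2)^{-1}$ is $\lambda^{d-2}\tilde\gamma(\lambda|x-y|)$, where $\tilde\gamma(s)=(2\pi)^{-d/2}s^{1-d/2}K_{d/2-1}(s)$.

For $0<s\le1$, let $\omega(s)$ be $1$, $\log(e/s)$ or $s^{2-d}$ according as $d=1$, $d=2$ or $d\ge3$. The asymptotic and series expansions of Bessel functions \cite[Chapter 9]{AS}, and the absence of positive zeros of $H^{(1)}_{d/2-1}$, give
\begin{align}
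&e^{-is}\gamma,\ e^{-is}\gamma'\in S(s^{-\nu}),&&s\ge1,\label{large}\\
&\gamma\in S(\omega),\quad|\gamma|\gtrsim\omega,\quad\gamma'\in S(s^{1-d}),\quad\Im\gamma\in S(1),&&0<s\le1.\label{small}
\end{align}
The function $\kappa=\Re\gamma+\Im\gamma-\tilde\gamma$ is bounded on $[1,\infty)$, and
\begin{equation}\label{kappa}
\lim_{s\to0}s^{d-2}\kappa(s)=\kappa_d,\qquad\kappa_2=\tfrac14,\quad\kappa_d=0\ \text{ for }d\ne2.
\end{equation}
To check \eqref{kappa}, note that $2\kappa=\cos s-\sin s-e^{-s}$ if $d=1$. If $d=2$, then $\Re\gamma-\tilde\gamma\to0$ and $\Im\gamma\to\frac14$. If $d\ge3$, then $\Re\gamma$ and $\tilde\gamma$ have the same leading term $cs^{2-d}$.

Finally, put $g(\lambda)=\Gamma(\lambda,1)$. By \eqref{small}, on $(0,1)$ we have
\begin{equation}\label{g}
g\ne0,\qquad g\in S(|g|),\qquad\text{and}\qquad g\in S(1)\ \text{ if }d\ge3.
\end{equation}

\begin{lemma}\label{green}
For all $r>0$,
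\begin{gather}
\|\lambda^{1-\nu}\Gamma(\cdot,r)\|_{\W(\Omega_h)}+\|\lambda^{-\nu}\partial_r\Gamma(\cdot,r)\|_{\W(\Omega_h)}+\|\partial_r\Gamma(\cdot,r)\|_{\W(\Omega_l)}\lesssim1+r^{1-d},\label{g1}\\
\|\lambda^{2-d}\Im\Gamma(\cdot,r)\|_{\W(\Omega_l)}\lesssim1.\label{g2}
\end{gather}
If $r\ge1$, then also
\begin{equation}\label{g3}
\|\Gamma(\cdot,r)/g\|_{\W(\Omega_l)}\lesssim1.
\end{equation}
\end{lemma}
\begin{proof}
The three functions in \eqref{g1} are $\lambda^\nu\gamma(\lambda r)$, $\lambda^\nu\gamma'(\lambda r)$ and $\lambda^{2\nu}\gamma'(\lambda r)$. By \eqref{large} and \eqref{small}, both $e^{-is}\gamma$ and $e^{-is}\gamma'$ lie in $S(s^{-\nu}+s^{-2\nu})$ on $(0,\infty)$. Hence each of the three, on its interval, is $e^{i\lambda r}$ times an element of $S(r^{-\nu}+r^{-2\nu})$. Now \eqref{g1} follows from
$$
(1+r)^\nu(r^{-\nu}+r^{-2\nu})\lesssim1+r^{1-d}.
$$

Next, write $\Im\gamma=\chi\Im\gamma+(1-\chi)(\gamma-\bar\gamma)/2i$. This shows that $\Im\gamma=e^{is}\sigma_++e^{-is}\sigma_-$ with $\sigma_\pm\in S((1+s)^{-\nu})$, which proves \eqref{g2}.

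Finally, $\omega$ is nonincreasing and at least $1$. So for $r\ge1$ and $\lambda<1$ we have $e^{-i\lambda r}\gamma(\lambda r)\in S(\omega(\lambda)(1+\lambda r)^{-\nu})$. Multiplying by $1/\gamma(\lambda)\in S(1/\omega(\lambda))$ gives \eqref{g3}.
\end{proof}

\subsection{Properties of $a_x^\pm$ and $F^\pm$}
In this subsection the $\varphi_j$ are linearly independent and satisfy (i) of Condition $H_\alpha$. We repeatedly use that $\int|x-z|^{1-d}\langle z\rangle^{-\delta}dz$ is bounded in $x$.

\begin{lemma}\label{lema}
The following bounds hold uniformly in $x\in\R^d$.

\emph{(i)} $\|\lambda^{1+\beta_0-\nu}a_x^\pm\|_{\W(\Omega_h)}\lesssim M$.

\emph{(ii)} $\|\lambda^{2-d}J_x\|_{\W(\Omega_l)}\lesssim M$ and $\|\lambda^{2-d}J\|_{\W(\Omega_l)}\lesssim M^2$.

\emph{(iii)} $a_x^+=q_x\,g\,m+b_x$, where $q_x$ is scalar, $\|q_x\|_{\W(\Omega_l)}\lesssim1$ and $\|b_x\|_{\W(\Omega_l)}\lesssim M$.
\end{lemma}
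\begin{proof}
(i) By conjugation it suffices to treat the sign $+$. Let $u=R_0^+(\lambda^2)\psi$. We show by induction on $0\le k\le\beta_0$ that
$$
\|\lambda^{1+k-\nu}u(x)\|_{\W(\Omega_h)}\lesssim M
$$
whenever $\psi$ and its derivatives of order at most $k$ are continuous (if $k\ge1$) and $\lesssim M\langle x\rangle^{-\delta}$.

For $k=0$, integrate the first bound in \eqref{g1} against $|\psi|$. For $k\ge1$, the Helmholtz equation gives
$$
\lambda^{1+k-\nu}u=-\lambda^{k-1-\nu}\psi-\lambda^{k-1-\nu}\Delta u.
$$
The first term on the right is in $S(M)$, because $k\le\nu+1$. If $k=1$, then
$$
\Delta u(x)=\int\partial_r\Gamma(\lambda,|x-z|)\,\frac{x-z}{|x-z|}\cdot\nabla\psi(z)\,dz,
$$
and the second bound in \eqref{g1} applies. If $k\ge2$, then $\Delta u=R_0^+(\lambda^2)\Delta\psi$, and the case $k-2$ applies.

(ii) The kernel of $R_0^+-R_0^-$ is $2i\Im\Gamma$, so this follows from \eqref{g2}.

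(iii) Take
$$
q_x=\frac{\Gamma(\lambda,1+|x|)}{g(\lambda)},\qquad b_x=\int_{\R^d}\Big(\int_{1+|x|}^{|x-z|}\partial_r\Gamma(\lambda,r)\,dr\Big)\Phi(z)\,dz.
$$
The bound for $q_x$ is \eqref{g3}. By \eqref{g1}, the inner integral in $b_x$ has norm $\lesssim1+|z|+|x-z|^{1-d}$. Since $\delta>d+1$, the bound for $b_x$ follows.
\end{proof}

\begin{lemma}\label{lemF}
\emph{(i)} $\|F^+\|_{H^n(\Omega_h)}\lesssim M^2$.

\emph{(ii)} On $(0,1)$ we have $F^+=g\,m^*m+F_1$ with $F_1\in S(M^2)$.

\emph{(iii)} There are $\lambda_\Phi\in(0,1]$ and $c_\Phi>0$, depending only on $\Phi$, such that
$$
\Re(u^*F^+u)+\Im(u^*F^+u)\ge c_\Phi|u|^2,\qquad u\in\C^N,\quad0<\lambda<\lambda_\Phi.
$$
\end{lemma}
\begin{proof}
(i) With the unitary Fourier transform,
$$
F^+=\int_0^\infty\frac{\rho(s)\,ds}{s^2-(\lambda+i0)^2},\qquad\rho(s)=s^{d-1}\int_{S^{d-1}}\hat\Phi(s\theta)^*\hat\Phi(s\theta)\,d\theta.
$$
Since $\delta>n+\frac d2$, we have $\|\hat\Phi\|_{H^n(\R^d)}\lesssim M$. In polar coordinates this shows that $s\mapsto s^\nu\hat\Phi(s\,\cdot)$ has norm $\lesssim M$ in $H^n((\lambda_0/12,\infty);L^2(S^{d-1}))$. By Leibniz's rule and the one dimensional embedding $H^1\subset L^\infty$, the function $\rho_1=(1-\chi(4s/\lambda_0))\rho$, extended by zero, satisfies $\|\rho_1\|_{H^n(\R)}\lesssim M^2$. Its contribution to $F^+$ is
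$$
\frac1{2\lambda}\int_\R\frac{\rho_1(s)+\rho_1(-s)}{s-\lambda-i0}\,ds.
$$
This Cauchy integral is a bounded Fourier multiplier, so the contribution has norm $\lesssim M^2$ in $H^n(\Omega_h)$. The remainder $\rho-\rho_1$ is supported in $s\le\lambda_0/8$ and has $L^1$ norm $\lesssim M^2$. Its contribution therefore lies in $S(M^2\lambda^{-2})$ on $\Omega_h$, and (i) follows.

(ii) We have $F_1=\iint[\Gamma(\lambda,|x-y|)-\Gamma(\lambda,1)]\,\Phi(x)^*\Phi(y)\,dx\,dy$. As $\delta>d+\frac32$, it is enough to show that
$$
\Gamma(\lambda,r)-\Gamma(\lambda,1)\in S(r^{1-d}+r^{3/2})\quad\text{on }(0,1).
$$
Let $\gamma_j=(s\partial_s)^j\gamma$. For $k\le n$, applying $D^k$ to this difference yields a linear combination of the terms
$$
\lambda^{d-2}\big(\gamma_j(\lambda r)-\gamma_j(\lambda)\big),\qquad0\le j\le k.
$$
The term $j=0$ equals $\int_1^r\partial_r\Gamma$, which is $O(r+r^{1-d})$ by \eqref{g1} with $\lambda_0=1$. For $j\ge1$, \eqref{large} and \eqref{small} give $|\gamma_j(s)|\lesssim s^{2-d}+s^{n-\nu}$. Since $d-2+n-\nu\ge0$, these terms are $O(1+r^{2-d}+r^{n-\nu})$. All the exponents lie in $[1-d,\frac32]$, as required.

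(iii) Put $\psi=\Phi u$. A real symmetric kernel defines a real quadratic form, so the left side equals
$$
\langle(H_0+\lambda^2)^{-1}\psi,\psi\rangle+u^*\Big(\iint\lambda^{d-2}\kappa(\lambda|x-y|)\,\Phi(x)^*\Phi(y)\,dx\,dy\Big)u.
$$
For $\lambda<1$ the first term is at least $\langle(H_0+1)^{-1}\psi,\psi\rangle$. By linear independence, this is at least $2c_\Phi|u|^2$ for some $c_\Phi>0$.

By \eqref{kappa} and the boundedness of $\kappa$ on $[1,\infty)$, the function $\lambda^{d-2}\kappa(\lambda r)$ is $O(1+r^{2-d})$ for $\lambda<1$, and it tends to $\kappa_d$ as $\lambda\to0$. By dominated convergence, the matrix in parentheses tends to $\kappa_d\,m^*m\ge0$. This proves (iii).
\end{proof}

\section{$L^1-L^\infty$ estimates--Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec3}

Let $z\notin\R$. The imaginary part of $\Phi^*R_0(z)\Phi$ is definite, so $G(z)=(\alpha^{-1}+\Phi^*R_0(z)\Phi)^{-1}$ exists. Multiplication by $H-z$ verifies the Aronszajn--Krein formula (see \cite{Simon} and \cite[Proposition 4.1]{CHZ})
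\begin{equation}\label{AK}
(H-z)^{-1}=R_0(z)-R_0(z)\Phi\,G(z)\,\Phi^*R_0(z).
\end{equation}
Under the hypotheses of either theorem, the boundary values
$$
G=(\alpha^{-1}+F^+)^{-1},\qquad G^*=(\alpha^{-1}+F^-)^{-1}
$$
exist for all $\lambda>0$, and $H$ has purely absolutely continuous spectrum by Lemma \ref{ac}. By \eqref{AK} and Stone's formula, $e^{-itH}-e^{-itH_0}$ is the limit as $\varepsilon\to0$, tested on $C_c^\infty$ functions, of the operators with kernels
$$
-\frac1{\pi i}\int_0^\infty e^{-it\lambda^2}\chi(\varepsilon\lambda)\,Q_{xy}(\lambda)\,\lambda\,d\lambda,\qquad Q_{xy}=a_x^+G\,(a_y^-)^*-a_x^-G^*(a_y^+)^*.
$$
We apply Lemma \ref{osc} on $\Omega_l$ and on $\Omega_h$, with
$$
\eta=\lambda^{d-1}\chi(\lambda/\lambda_0)\chi(\varepsilon\lambda)\qquad\text{and}\qquad\eta=\lambda^\nu(1-\chi(\lambda/\lambda_0))\chi(\varepsilon\lambda)
$$
respectively. The symbol bounds are uniform in $\varepsilon$, and so
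\begin{equation}\label{red}
t^{\frac d2}\|e^{-itH}-e^{-itH_0}\|_{L^1-L^\infty}\lesssim\sup_{x,y}\Big(\|\lambda^{2-d}Q_{xy}\|_{\W(\Omega_l)}+\|\lambda^{1-\nu}Q_{xy}\|_{\W(\Omega_h)}\Big).
\end{equation}

It remains to bound these two norms. Let $\partial$ be either $\frac d{d\lambda}$ or $D$. Since $\partial G=-G(\partial F^+)G$, the derivative $\partial^kG$ is a linear combination of the products
\begin{equation}\label{dG}
G\,(\partial^{k_1}F^+)G\cdots(\partial^{k_p}F^+)G,\qquad k_j\ge1,\quad k_1+\dots+k_p=k.
\end{equation}
We abbreviate $\Lambda=1+\alpha M^2$.

\subsection{The high-energy contribution}

\begin{theorem}\label{high}
If $|G|\le\alpha/c_0$ on $\Omega_h$, then
$$
\sup_{x,y}\|\lambda^{1-\nu}Q_{xy}\|_{\W(\Omega_h)}\lesssim\alpha M^2\Lambda^n.
$$
\end{theorem}
\begin{proof}
By Lemma \ref{lemF}(i), the derivatives of $F^+$ of order at most $n$ are $O(M^2)$ in $L^2(\Omega_h)$. Those of order at most $n-1$ are also $O(M^2)$ in $L^\infty(\Omega_h)$.

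In \eqref{dG}, with $\partial=\frac d{d\lambda}$ and $k\le n$, estimate one derivative of highest order in $L^2$ and the other factors in $L^\infty$. Together with $G-\alpha I=-\alpha F^+G$, this gives $\|G-\alpha I\|_{H^n(\Omega_h)}\lesssim\alpha\Lambda^n$. Hence $\|G\|_{\W(\Omega_h)}\lesssim\alpha\Lambda^n$ by Lemma \ref{alg}.

Now put $\tilde a_x^\pm=\lambda^{1+\beta_0-\nu}a_x^\pm$. Then
$$
\lambda^{1-\nu}Q_{xy}=\lambda^{\nu-1-2\beta_0}\big(\tilde a_x^+G\,(\tilde a_y^-)^*-\tilde a_x^-G^*(\tilde a_y^+)^*\big).
$$
The power of $\lambda$ lies in $S(1)$ by \eqref{num}. Lemmas \ref{lema}(i) and \ref{alg} complete the proof.
\end{proof}

\subsection{The low-energy contribution}

\begin{theorem}\label{low}
\emph{(i)} Let $\lambda_0=\lambda_\Phi$. Then, for every $\alpha>0$,
$$
\sup_{x,y}\|\lambda^{2-d}Q_{xy}\|_{\W(\Omega_l)}\le C(\Phi).
$$
\emph{(ii)} Let $N=1$, $\lambda_0=1$ and $|G|\le\alpha/c_0$. If $d\ge3$ or $m=0$, then
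$$
\sup_{x,y}\|\lambda^{2-d}Q_{xy}\|_{\W(\Omega_l)}\lesssim\alpha M^2\Lambda^{n+1}.
$$
\end{theorem}
\begin{proof}
Put $v_x=a_x^+G$. Substituting $a^-_x=a^+_x-J_x$ and $G-G^*=-GJG^*$ into the definition of $Q_{xy}$, we obtain
\begin{equation}\label{Q}
Q_{xy}=J_x\,v_y^*-v_x\,J_y^*-v_x\,J\,v_y^*.
\end{equation}
By Lemma \ref{lema}(ii), each term contains a factor in $\lambda^{d-2}\W(\Omega_l)$.

(i) In this part, constants may depend on $\Phi$ but not on $\alpha$. In view of \eqref{Q}, we need only bound $v_x$ in $\W(\Omega_l)$.

Lemma \ref{lemF}(iii) gives $\sqrt2\,|u^*(\alpha^{-1}+F^+)u|\ge(\alpha^{-1}+c_\Phi)|u|^2$. Therefore
\begin{equation}\label{G0}
(1+\alpha^{-1})|G|\lesssim1\quad\text{on }\Omega_l.
\end{equation}
By Lemma \ref{lemF}(ii), the equation $(\alpha^{-1}+F^+)G=I$ can be written as
\begin{equation}\label{B}
B:=g\,m^*m\,G=I-(\alpha^{-1}+F_1)G.
\end{equation}
The right side is bounded, so $B$ is bounded even when $g$ is not. By \eqref{g}, it follows that
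$$
(D^kF^+)G=\frac{D^kg}{g}\,B+(D^kF_1)G
$$
is bounded for $k\le n$. Now \eqref{dG} and \eqref{G0} give $(1+\alpha^{-1})G\in S(1)$. Returning to \eqref{B}, we get $B\in S(1)$.

The vector $g\,mG$ vanishes if $m=0$, and equals $|m|^{-2}mB$ otherwise. So it too lies in $S(1)$. By Lemma \ref{lema}(iii),
$$
v_x=q_x\,(g\,mG)+b_x\,G
$$
is bounded in $\W(\Omega_l)$, uniformly in $x$ and $\alpha$. This proves (i).

(ii) Here $g\in S(1)$ or $m=0$, and $|m|\lesssim M$. Lemmas \ref{lema}(iii) and \ref{lemF}(ii) therefore give $\|a_x^+\|_{\W(\Omega_l)}\lesssim M$ and $F^+\in S(M^2)$. By \eqref{dG}, we have $|D^kG|\lesssim\alpha\Lambda^k$ for $k\le n$. Hence
$$
G\in S(\alpha\Lambda^n),\qquad G\bar G\in S(\alpha^2\Lambda^n).
$$
After division by $\lambda^{d-2}$, the first two terms of \eqref{Q} have norm $\lesssim\alpha M^2\Lambda^n$. The third term is $a_x^+\overline{a_y^+}\,G\bar G\,J$, and after the same division it has norm $\lesssim\alpha^2M^4\Lambda^n$. Adding these bounds proves (ii).
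\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The spectral assumption says that $|G|\le\alpha/c_0$ for all $\lambda>0$. For \eqref{est1}, take $\lambda_0=\lambda_\Phi$ and insert Theorems \ref{high} and \ref{low}(i) into \eqref{red}. For \eqref{est2}, take $\lambda_0=1$ and use Theorems \ref{high} and \ref{low}(ii). In both cases $n+1=[\frac d2]+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take $\alpha=1$ and $\lambda_0=\lambda_\Phi$. The matrix $F^+$ is continuous on $(0,\infty)$, and it tends to $0$ at infinity by Lemma \ref{lemF}(i). Since $I+F^+$ is never singular, $G$ is bounded on $\Omega_h$. The result now follows from \eqref{red}, Theorems \ref{high} and \ref{low}(i), and \eqref{free}.
\end{proof}

\appendix

\section{Proof of Lemma \ref{osc}}\label{appA}
By Fubini's theorem we may assume that $f=e^{i\lambda r}\sigma$ is a wave. Since $(1+\lambda)(1+\lambda_*|r|)\ge1+\lambda|r|$, the amplitude $A=\eta\sigma$ satisfies
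$$
A\in S\big(\lambda^{d-1}(1+\lambda|r|)^{-\nu}\big)\quad\text{on }(0,\infty).
$$
Replacing $(\lambda,r)$ by $(t^{-1/2}\lambda,t^{1/2}r)$ produces the factor $t^{-d/2}$ and an amplitude of the same class. So we may take $t=1$.

Choose a smooth partition of unity $1=\zeta_0(\lambda)+\sum_{L=1,2,4,\dots}\zeta(\lambda/L)$ on $(0,\infty)$, with $\zeta_0$ supported in $[0,1]$ and $\zeta$ in $[\frac12,2]$. The term with $\zeta_0$ is $O(1)$. The term with index $L$ equals
$$
I_L=L^d\int e^{iL^2(sr/L-s^2)}A_L(s)\,ds,\qquad A_L(s)=L^{1-d}\zeta(s)A(Ls),
$$
and $\|A_L\|_{C^n}\lesssim(1+L|r|)^{-\nu}$.

At most five values of $L$ satisfy $\frac12\le r/L\le8$. For these we use van der Corput's lemma \cite[p.~334]{St}: if $\phi$ is real and smooth with $|\phi''|\ge1$, and $h\in C_c^1$, then $|\int e^{iT\phi}h|\le CT^{-1/2}\|h'\|_{L^1}$ for $T>0$. It gives
$$
|I_L|\lesssim L^d\cdot L^{-1}\cdot L^{-2\nu}=1.
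$$
For every other $L$ we have $|r/L-2s|\ge\frac12$ on the support of $A_L$. Then $n$ integrations by parts give $|I_L|\lesssim L^{d-2n}$. These terms are summable because $2n>d$. \qed

\section{Absence of singular spectrum}\label{appB}
\begin{lemma}\label{ac}
Under the hypotheses of Theorem \ref{thm1} or Theorem \ref{thm2}, the spectrum of $H=H_0+\alpha\Phi\Phi^*$ is purely absolutely continuous.
\end{lemma}
\begin{proof}
The kernel of $R_0(z)$ extends continuously in $z$ to $(0,\infty)$ from either half-plane. It is $O(1+|x-y|^{1-d})$, locally uniformly in $z\neq0$. Let $f\in C_c^\infty$. By dominated convergence, the invertibility of $\alpha^{-1}+F^\pm$ and \eqref{AK}, the function $\langle(H-z)^{-1}f,f\rangle$ also extends continuously to $(0,\infty)$ from either side. So the spectral measure of $f$ has a continuous density there.

Since $\langle Hu,u\rangle\ge\|\nabla u\|_{L^2}^2$, the operator $H$ is nonnegative and has trivial kernel. Thus the spectral measure of $f$ gives no mass to $(-\infty,0]$. The lemma follows because $C_c^\infty$ is dense in $L^2$.
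\end{proof}

\end{document}
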